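\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[hmargin=26mm,vmargin=28mm]{geometry}

\def\Z{\mathbb{Z}}
\def\Sym{\mathfrak{S}}
\def\eps{\varepsilon}
\def\lam{\lambda}
\def\we{\widetilde{e}}
\def\wf{\widetilde{f}}
\def\bi{\mathbf{i}}
\def\bp{\mathbf{p}}
\def\bu{\mathbf{u}}
\def\bw{\mathbf{w}}
\def\br{\mathbf{r}}
\newcommand\HH{\mathscr{H}}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\End{End}
\DeclareMathOperator\soc{soc}
\DeclareMathOperator\head{hd}
\DeclareMathOperator\res{res}
\DeclareMathOperator\ind{ind}
\DeclareMathOperator\cont{cont}
\DeclareMathOperator\str{str}

\numberwithin{equation}{section}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}

\title[Crystals and the Multiplicity $k!$ Theorem]{Crystals and the Multiplicity $k!$ Theorem for affine Hecke algebras of type $A$}
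\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a simple module over the affine Hecke algebra $\HH_n$ of type $A$, and let $k\leq n$. We prove that a simple $\HH_{n-k}$-module occurs at most $k!$ times in the socle of the restriction of $M$. It occurs exactly $k!$ times if and only if there are $k$ Kashiwara operators which produce it from $M$ in whatever order they are applied. This holds for every Hecke parameter and every characteristic, and also for quiver Hecke algebras of all symmetrizable types. For restriction along distinct residues containing no full cycle, we compute the whole socle from the crystal. For a full cycle we show that the socle depends on the characteristic. These results extend the multiplicity one theorem of Grojnowski and Vazirani and the multiplicity two theorem of Lin and Hu.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
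\tableofcontents

\section{Introduction}

Let $F$ be an algebraically closed field and let $q\in F\setminus\{0,1\}$ have multiplicative order $e\leq\infty$. Let $\HH_n$ be the affine Hecke algebra of type $A$ with parameter $q$. For a simple $\HH_n$-module $M$ and a simple $\HH_{n-k}$-module $N$, consider
\begin{equation}\label{V}
V(N,M):=\Hom_{\HH_{n-k}}\bigl(N,\res^{\HH_n}_{\HH_{n-k}}M\bigr).
\end{equation}
This is an $\HH_k$-module, and its dimension is the multiplicity of $N$ in the socle of the $k$-step restriction of $M$.

The case $k=1$ is the modular branching rule. It is due to Kleshchev for symmetric groups (see \cite{K}), to Brundan \cite{Br} for their Hecke algebras, and to Grojnowski and Vazirani \cite{G,GV} in general. The multiplicity is then at most one, and the modules which occur are the images $\we_iM$ of $M$ under the Kashiwara operators of a crystal. More generally, $\soc e_i^kM\cong(\we_i^kM)^{\oplus k!}$, where $e_i$ is the $i$-restriction functor. The rule cannot simply be iterated for different residues, because a simple submodule of $e_je_iM$ need not lie in $e_j(\soc e_iM)$.

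Lin and Hu \cite{LH} treated a two-step case. For $e=2\ell$ with $\ell>1$, they showed that the simple modules fixed by $X_r\mapsto-X_r$, with eigenvalues in $q^{\Z}$, form a crystal $\widehat B(\infty)$ of type $\widehat A_{\ell-1}$. Their Multiplicity Two Theorem \cite[Theorem 6.3]{LH} gives $\dim V(N,M)\in\{0,2\}$ when $k=2$ and $M,N\in\widehat B(\infty)$. (It is stated there for all simple $M$, but the one-dimensional $\HH_2$-modules show that $M\in\widehat B(\infty)$ has to be assumed.) The crystal $\widehat B(\infty)$ belongs to the general theory of folding, developed for quiver Hecke algebras by McNamara \cite{Mc}. The multiplicity statement relies on the fact that the residues $i$ and $i+\ell$ are not joined in the Dynkin diagram.

Other work in this direction concerns $\Hom(N\circ L,M)$ for a simple module $L$, and so concerns the socle of $V(N,M)$. Kang, Kashiwara, Kim and Oh \cite{KKKO} proved that $N\circ L$ has a simple head when $L$ is real. Aizenbud and Gourevitch \cite{AG} proved multiplicity one for the corresponding Jacquet functors of general linear groups when $k\leq2$. Branching rules for the functors attached to real roots in type $A_1^{(1)}$ are given in \cite{AIM}. These results do not give $\dim V(N,M)$, since $V(N,M)$ need not be semisimple even for $k=2$.

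We remove the restrictions on $k$, $q$, $M$ and $N$ from the Multiplicity Two Theorem. We show that $V(N,M)$ embeds in a principal series module which is read off from the crystal. Hence
\begin{equation}\label{bound}
\dim V(N,M)\leq k!.
\end{equation}
Equality holds if and only if there are residues $i_1,\dots,i_k$, not necessarily distinct, such that
\begin{equation}\label{allorders}
N\cong\we_{i_{w(1)}}\cdots\we_{i_{w(k)}}M\qquad\text{for all }w\in\Sym_k .
\end{equation}
For every choice of $i_1,\dots,i_k$ there are modules satisfying (\ref{allorders}), so the bound is optimal for every central character of $\HH_k$. These statements also hold for degenerate affine Hecke algebras and for quiver Hecke algebras of any symmetrizable type. The embedding is modelled on the classical bound of a tensor product multiplicity by a weight multiplicity \cite{PRV}, with string parameters in place of highest weights.

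One would like the crystal to give the entire socle. For pairwise distinct residues we prove that it does, unless they contain a full cycle $a,qa,\dots,q^{e-1}a$. For a full cycle we prove that it does not. In particular we obtain the complete two-step branching rule for $e>2$ and the complete three-step rule for $e>3$. We do not compute $\dim V(N,M)$ in all cases; for $k=n$ this would mean computing the dimensions of all simple modules.

\medskip

Section 2 collects the known facts that we use. In Section 3 we construct the embedding and deduce (\ref{bound}), see Theorem \ref{embed}. Section 4 contains the criterion for equality (Theorem \ref{equality}) and the optimality statement (Theorem \ref{sharp}). The branching rule for distinct residues is Theorem \ref{rule} in Section 5. In Section 6 we apply the results to folded crystals (Theorem \ref{folded}) and treat the full cycle (Theorem \ref{cycle}).

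\section{Preliminary}

Let $(a_{ij})_{i,j\in I}$ be a symmetrizable generalized Cartan matrix on a finite set $I$, with simple roots $\alpha_i$ and coroots $h_i$, so that $\langle h_i,\alpha_j\rangle=a_{ij}$. After enlarging $I$ we may assume $|I|\geq2$. Distinct $i,j\in I$ are \emph{joined} if $a_{ij}\neq0$. Let $R_n$ be the quiver Hecke algebra over $F$ of rank $n$ attached to this matrix and to any choice of the usual homogeneous polynomials $Q_{ij}$ (\cite{KL,R}). Its generators are $e(\bi)$ for $\bi\in I^n$, $x_1,\dots,x_n$ and $\psi_1,\dots,\psi_{n-1}$. All modules are finite dimensional with each $x_r$ acting nilpotently, and gradings are ignored.

The algebra $\HH_n$ has generators $T_1,\dots,T_{n-1},X_1^{\pm1},\dots,X_n^{\pm1}$, normalized by $(T_r-q)(T_r+1)=0$ and $X_{r+1}=q^{-1}T_rX_rT_r$. Given a finite set $I\subset F^\times$, put $a_{ij}=-\delta_{j,qi}-\delta_{i,qj}$ for $i\neq j$. By \cite{BK,R}, the finite dimensional $\HH_n$-modules on which the $X_r$ have eigenvalues in $I$ may be identified with $R_n$-modules. Here $Q_{ij}(u,v)=\pm(u-v)^{-a_{ij}}$, and $Q_{ij}=1$ if $a_{ij}=0$. The identification preserves underlying spaces and generalized eigenspaces, and commutes with parabolic restriction and induction. The same holds for the degenerate affine Hecke algebra, with $I\subset F$ and $i+1$ in place of $qi$. We call these two situations the \emph{Hecke case}. Any two given modules are covered by a suitable $I$.

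We write $\res_{m,k}$ for restriction from $R_{m+k}$ to $R_m\otimes R_k$, $\res_m$ for further restriction to $R_m$, and $X\circ Y$ for the module induced from $X\boxtimes Y$. The \emph{words} of a module $X$ are the $\bi$ with $X_{\bi}:=e(\bi)X\neq0$. The \emph{content} of $\bi$ is $\sum_r\alpha_{i_r}$, and $I^\beta$ is the set of words of content $\beta$. All words of a simple module $X$ have the same content, denoted $\cont X$.

Let $\Delta_{i^m}X$ be the sum of the $X_{\bi}$ with $\bi$ ending in $i^m$. It is a direct summand of $\res_{n-m,m}X$. Put $e_iX:=\res_{n-1}\Delta_iX$, and for $X\neq0$ put $\eps_i(X):=\max\{m\mid\Delta_{i^m}X\neq0\}$. Let $\mathbf 1$ be the simple $R_0$-module and $L(i)$ the one-dimensional module with word $i$. The \emph{principal series module} attached to $\bi\in I^k$ is
$$P(\bi):=L(i_1)\circ\cdots\circ L(i_k).$$
For simple $X$ we put
$$\we_iX:=\soc e_iX,\qquad\wf_iX:=\head(X\circ L(i)),\qquad\varphi_i(X):=\eps_i(X)-\langle h_i,\cont X\rangle .$$
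Using the beginning of a word instead of its end defines $\Delta^*_{i^m},\eps_i^*,\we_i^*$ and $\wf_i^*$.

The next two lemmas are standard. See \cite[I, \S\S2--3]{KL} and \cite[\S\S2, 6]{LV}, as well as \cite{KOP} for general $Q_{ij}$ and \cite{G,GV,K} for the Hecke case.

\begin{lem}\label{basic}
1) $R_{m+k}$ is free over $R_m\otimes R_k$. The character of $X\circ Y$ is the shuffle product of the characters of $X$ and $Y$ (the Shuffle Lemma). The characters of the simple modules are linearly independent.

2) There are natural isomorphisms
$$\Hom(X\circ Y,Z)\cong\Hom(X\boxtimes Y,\res Z),\qquad\Hom(Z,X\circ Y)\cong\Hom(\res Z,Y\boxtimes X).$$

3) Let $X,Y$ have ranks $m+k-c$ and $c$. Then $\res_{m,k}(X\circ Y)$ has a Mackey filtration with layers $Z_t$, $\max(0,c-k)\leq t\leq\min(m,c)$. Over $R_m$, the layer $Z_t$ is a direct sum of copies of $(\res_{m-t}X)\circ(\res_tY)$. If $c\leq k$, then $Z_0$ is a submodule, and
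$$Z_0\cong R_k\otimes_{R_{k-c}\otimes R_c}\bigl((\res_{m,k-c}X)\boxtimes Y\bigr).$$

4) There is a duality which fixes the simple modules and reverses convolution products. There is also an automorphism of $R_n$, twisting by which reverses words and convolution products.
\end{lem}

\begin{lem}\label{rankone} Let $i\in I$ and let $X$ be a simple module.

1) $L(i^m):=L(i)^{\circ m}$ is the only simple module of content $m\alpha_i$. A module of this content is semisimple if and only if it is killed by the elementary symmetric polynomials of positive degree in $x_1,\dots,x_m$. If $a_{ij}=0$, then $L(i)\circ L(j)\cong L(j)\circ L(i)$.

2) $\head(X\circ L(i^m))\cong\wf_i^mX$ is simple. For $0\leq m\leq\eps_i(X)$, the module $\soc\Delta_{i^m}X\cong\we_i^mX\boxtimes L(i^m)$ is simple, and $\eps_i(\we_i^mX)=\eps_i(X)-m$. For $m=\eps_i(X)$, the module $\Delta_{i^m}X$ itself is simple. The starred statements hold as well.

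3) If $\varphi_i(X)+\eps_i^*(X)=0$, then $X\circ L(i)\cong L(i)\circ X$.
\end{lem}

By \cite[\S7]{LV} and \cite{KOP}, the simple modules form the crystal $B(\infty)$, and the starred operators realize Kashiwara's embeddings. We state this in the form that we need, following \cite[\S\S2.2, 2.4]{NZ}. Once $j\in I$ is fixed, every simple module can be written uniquely as
$$[X,a]:=(\wf_j^*)^aX,\qquad X\text{ simple},\quad\eps_j^*(X)=0,\quad a\geq0,$$
and then $\eps_j^*([X,a])=a$.

Fix also a sequence $j_1,j_2,\dots$ in $I$ with $j_t\neq j_{t+1}$ in which every letter occurs infinitely often. For a simple module $M$, set $M_1:=M$ and
$$\str_t(M):=\eps_{j_t}^*(M_t),\qquad M_{t+1}:=(\we_{j_t}^*)^{\str_t(M)}M_t .$$
Then $M_t=\mathbf 1$ for large $t$, and the \emph{string} $\str(M):=(\str_t(M))_{t\geq1}$ determines $M$. For a finitely supported sequence $z$, put $\sigma_t(z):=z_t+\sum_{s>t}a_{j_tj_s}z_s$.

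\begin{lem}\label{crystal}
1) We have $\eps_j([X,a])=\max\{\eps_j(X),\,a+\langle h_j,\cont X\rangle\}$ and
$$\wf_i[X,a]=\begin{cases}[X,a+1]&\text{if $i=j$, $a\geq\varphi_j(X)$,}\\ [\wf_iX,a]&\text{otherwise,}\end{cases}\qquad
\we_j[X,a]=\begin{cases}[X,a-1]&\text{if $a>\varphi_j(X)$,}\\ [\we_jX,a]&\text{otherwise.}\end{cases}$$

2) We have $\eps_i(M)=\max\{\sigma_t(\str(M))\mid j_t=i\}$. The operator $\wf_i$ adds $1$ to $\str(M)$ at the smallest position $t$ with $j_t=i$ at which this maximum is attained.
\end{lem}

Part 2) shows that $\wf_i$ and $\wf_j$ commute when $a_{ij}=0$. It also shows that for $i\neq j$ the operator $\wf_i$ changes each $\sigma_t$ with $j_t=j$ by $0$ or $a_{ji}$. Consequently
\begin{equation}\label{phi}
\varphi_j(\wf_iX)\geq\varphi_j(X)\quad(i\neq j),\qquad\text{while}\qquad\varphi_j(\wf_jX)=\varphi_j(X)-1.
\end{equation}

\section{The modules $V(N,M)$ and their properties}

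In this section and the next, the Cartan matrix is arbitrary.

\begin{dfn} For an $R_m$-module $X$ and an $R_{m+k}$-module $Z$, let $V(X,Z):=\Hom_{R_m}(X,\res_mZ)$, with $R_k$ acting through the second factor of $R_m\otimes R_k$.
\end{dfn}

This functor is left exact in each variable. By Lemma \ref{basic} 2),
\begin{equation}\label{adj}
\Hom(Y,V(X,Z))\cong\Hom(X\circ Y,Z),\qquad V(X\circ Y,Z)\cong V(Y,V(X,Z)),
\end{equation}
for $Y$ of the appropriate rank. Its word spaces are
\begin{equation}\label{wordspace}
V(X,Z)_{\bi}=\Hom(X,e_{i_1}\cdots e_{i_k}Z).
\end{equation}

\begin{lem}\label{kato} For $j\in I$ and $b,c\geq0$, we have $V(L(j^b),L(j^{b+c}))\cong L(j^c)$.
\end{lem}

\begin{proof} Let $z$ be an indeterminate. The polynomial $\prod_{r\leq b+c}(z-x_r)$ acts on $L(j^{b+c})$ as $z^{b+c}$. On the image of any homomorphism from $L(j^b)$, the polynomial $\prod_{r\leq b}(z-x_r)$ acts as $z^b$, so $\prod_{r>b}(z-x_r)$ acts there as $z^c$. By Lemma \ref{rankone} 1), $V(L(j^b),L(j^{b+c}))$ is a direct sum of copies of $L(j^c)$. By (\ref{adj}), their number is $\dim\End L(j^{b+c})=1$.
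\end{proof}

\begin{lem}\label{W} Let $j\in I$, $b,c\geq0$ and $M=[M',b+c]$. Then $V(L(j^b),M)$ embeds in $M'\circ L(j^c)$.
\end{lem}

\begin{proof} Put $W:=V(L(j^b),M)$. For any $S$ we have $\Hom(S,W)\cong\Hom(L(j^b)\boxtimes S,\Delta^*_{j^b}M)$. By Lemma \ref{rankone} 2), $W$ therefore has simple socle $S\cong(\we_j^*)^bM$, and $\eps_j^*(S)=c$. The same lemma gives $\Delta^*_{j^{b+c}}M\cong L(j^{b+c})\boxtimes M'$. Hence, by Lemma \ref{kato},
$$\Delta^*_{j^c}W=\Hom_{R_b}\bigl(L(j^b),\Delta^*_{j^{b+c}}M\bigr)\cong L(j^c)\boxtimes M'.$$
Under the second isomorphism of Lemma \ref{basic} 2), the projection of $W$ onto $\Delta^*_{j^c}W$ corresponds to a homomorphism $\theta:W\to M'\circ L(j^c)$. The projection is nonzero on $S$, because $\eps_j^*(S)=c$. By naturality $\theta$ is nonzero on $S$, so $\theta$ is injective.
\end{proof}

From now on, $M$ is a simple $R_n$-module and $N$ is a simple $R_{n-k}$-module.

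\begin{prop}\label{step} Let $j\in I$, and write $N=[N',b]$ and $M=[M',b+c]$ with $c\in\Z$. If $V(N,M)\neq0$, then $0\leq c\leq k$ and there is an embedding of $R_k$-modules
$$V(N,M)\hookrightarrow V(N',M')\circ L(j^c).$$
\end{prop}

\begin{proof} Since $N$ embeds in $\res_{n-k}M$, we have $c\geq0$. Since $N$ is a quotient of $L(j^b)\circ N'$, (\ref{adj}) and Lemma \ref{W} give
$$V(N,M)\hookrightarrow V\bigl(N',V(L(j^b),M)\bigr)\hookrightarrow V\bigl(N',M'\circ L(j^c)\bigr).$$
Let $m$ be the rank of $N'$, and consider the Mackey filtration of $\res_{m,k}(M'\circ L(j^c))$. No word of $N'$ begins with $j$. So for $t>0$, Lemma \ref{basic} 2) gives
$$\Hom\bigl(N',(\res_{m-t}M')\circ(\res_tL(j^c))\bigr)=0,$$
and hence $\Hom_{R_m}(N',Z_t)=0$. The layer $Z_0$ must therefore be present, which means that $c\leq k$. Moreover,
$$V\bigl(N',M'\circ L(j^c)\bigr)=\Hom_{R_m}(N',Z_0)\cong V(N',M')\circ L(j^c),$$
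where the last isomorphism holds because $R_k$ is free over $R_{k-c}\otimes R_c$.
\end{proof}

\begin{thm}\label{embed} Suppose that $V(N,M)\neq0$. Then $c_t:=\str_t(M)-\str_t(N)\geq0$ for all $t$, and $V(N,M)$ embeds in the principal series module
$$P(N,M):=\cdots\circ L(j_3^{c_3})\circ L(j_2^{c_2})\circ L(j_1^{c_1}).$$
In particular $\dim V(N,M)\leq k!$. If $\bi$ has content $\sum_i\beta_i\alpha_i$, then $N$ occurs at most $\prod_i\beta_i!$ times in $\soc(e_{i_1}\cdots e_{i_k}M)$.
\end{thm}

\begin{proof} By Proposition \ref{step} and induction on $t$, we have $c_t\geq0$ and
$$0\neq V(N_t,M_t)\hookrightarrow V(N_{t+1},M_{t+1})\circ L(j_t^{c_t}).$$
For large $t$ we have $V(N_t,M_t)=V(\mathbf1,\mathbf1)=\mathbf1$. Convolution is exact, so these maps combine to give the embedding. By the Shuffle Lemma, a principal series module of content $\sum_i\beta_i\alpha_i$ has dimension $k!$, and its word spaces have dimension $\prod_i\beta_i!$. Now use (\ref{wordspace}).
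\end{proof}

\section{The Multiplicity $k!$ Theorem}

Let $\beta=\sum_i\beta_i\alpha_i$ with $\beta_i\geq0$ and $\sum_i\beta_i=k$. Its \emph{support} is $\{i\mid\beta_i>0\}$.

\begin{dfn} A pair $(N,M)$ of simple modules is a \emph{$\beta$-cube} if $M\cong\wf_{i_k}\cdots\wf_{i_1}N$ for every $\bi\in I^\beta$.
\end{dfn}

The functors $e_i$ are exact and $\we_iX\subseteq e_iX$, so (\ref{wordspace}) gives
\begin{equation}\label{path}
M\cong\wf_{i_k}\cdots\wf_{i_1}N\quad\Longrightarrow\quad V(N,M)_{\bi}\neq0 .
\end{equation}

\begin{lem}\label{lift} Let $j\in I$, and let $(N',M')$ be a $\beta'$-cube with $\eps_j^*(N')=\eps_j^*(M')=0$. Put $m:=\beta'_j$. Suppose that $b,c\geq0$ satisfy
\begin{enumerate}
\item[(a)] $m=0$ or $\varphi_j(N')\geq b+m$;
\item[(b)] $c=0$ or $\varphi_j(M')\leq b$.
\end{enumerate}
Then $([N',b],[M',b+c])$ is a $(\beta'+c\alpha_j)$-cube.
\end{lem}

\begin{proof} Take a word of content $\beta'+c\alpha_j$ and mark its last $c$ letters $j$. The unmarked letters give a path in the crystal from $N'$ to $M'$. Apply the operators of the whole word to $[N',b]$ in turn. It suffices to show, by induction along the word, that unmarked letters act on the first entry and marked letters on the second. For letters other than $j$ this is Lemma \ref{crystal} 1).

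At an unmarked $j$, the current element is $[X,b]$, and $X$ is reached from $N'$ by a path containing fewer than $m$ letters $j$. By (\ref{phi}) and (a), $\varphi_j(X)>\varphi_j(N')-m\geq b$. So $\wf_j$ acts on the first entry.

At a marked $j$, the current element is $[X,a]$ with $a\geq b$, and $M'$ is reached from $X$ by a path containing no $j$. By (\ref{phi}) and (b), $\varphi_j(X)\leq\varphi_j(M')\leq a$. So $\wf_j$ acts on the second entry.
\end{proof}

\begin{lem}\label{sorted} If $(N,M)$ is a $\beta$-cube, then $P(N,M)\cong L(i_1^{\beta_{i_1}})\circ\cdots\circ L(i_r^{\beta_{i_r}})$ for some ordering $i_1,\dots,i_r$ of the support of $\beta$.
\end{lem}

\begin{proof} Put $c:=\str(M)-\str(N)$, and let $c^{(i)}$ be the part of $c$ supported on $\{t\mid j_t=i\}$. Let $i\neq l$. There are paths from $N$ to $M$ beginning with $i^{\beta_i}$ and with $l^{\beta_l}i^{\beta_i}$. Each operator changes only positions carrying its own letter. Hence $\wf_i^{\beta_i}$ takes the string $z$ to $z+c^{(i)}$, both for $z=\str(N)$ and for $z=\str(N)+c^{(l)}$.

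Consider the forms $\sigma_t$ with $j_t=i$. When $\wf_i$ acts at position $u$, the form $\sigma_t$ increases by $2$, $1$ or $0$ according as $t<u$, $t=u$ or $t>u$. By Lemma \ref{crystal} 2), successive applications of $\wf_i$ therefore act at weakly decreasing positions.

Let $t<u$ be consecutive positions in the support of $c^{(i)}$, and let $c'$ be the part of $c^{(i)}$ in positions $\geq u$. For either choice of $z$, the string $z+c'$ is reached by a step at $u$ and left by a step at $t$. Before the first of these steps we have $\sigma_t<\sigma_u$, so after it $\sigma_t\leq\sigma_u$. The second step requires $\sigma_t\geq\sigma_u$. Thus $(\sigma_t-\sigma_u)(z+c')=0$ for both choices of $z$. Subtracting gives
$$0=(\sigma_t-\sigma_u)(c^{(l)})=a_{il}\sum_{t<s<u}c^{(l)}_s .$$

So in the word defining $P(N,M)$, no letter joined to $i$ lies between two occurrences of $i$. Order the support of $\beta$ by first occurrence in this word. Sorting the word into this order only interchanges letters which are not joined, and Lemma \ref{rankone} 1) completes the proof.
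\end{proof}

\begin{thm}[Multiplicity $k!$ Theorem]\label{equality} Suppose that $\cont M-\cont N=\beta$, and put $V:=V(N,M)$. Then $\dim V\leq k!$, and the following are equivalent:
\begin{enumerate}
\item $\dim V=k!$;
\item $V\neq0$ and $\eps_i(V)=\eps_i^*(V)=\beta_i$ for all $i\in I$;
\item $(N,M)$ is a $\beta$-cube;
\item $V\cong L(i_1^{\beta_{i_1}})\circ\cdots\circ L(i_r^{\beta_{i_r}})$ for some ordering $i_1,\dots,i_r$ of the support of $\beta$.
\end{enumerate}
\end{thm}

\begin{proof} The bound is part of Theorem \ref{embed}, and $(4)\Rightarrow(1)$ is clear. If (1) holds, then $V\cong P(N,M)$ has every word in $I^\beta$, which gives (2).

$(3)\Rightarrow(4)$. By Theorem \ref{embed} and Lemma \ref{sorted}, $V$ is a submodule of some $P=L(i_1^{\beta_{i_1}})\circ\cdots\circ L(i_r^{\beta_{i_r}})$. Let $\bi=i_1^{\beta_{i_1}}\cdots i_r^{\beta_{i_r}}$. Comparing dimensions, we see that
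$$P_{\bi}=1\otimes\bigl(L(i_1^{\beta_{i_1}})\boxtimes\cdots\boxtimes L(i_r^{\beta_{i_r}})\bigr).$$
This space is simple over the corresponding parabolic subalgebra, and it generates $P$. By (\ref{path}) we have $V_{\bi}\neq0$, so $V=P$.

$(2)\Rightarrow(3)$. We use induction on $n$, the case $n=0$ being trivial. Choose $j$ with $\eps_j^*(M)>0$. Write $N=[N',b]$ and $M=[M',b+c]$, and put $V':=V(N',M')$ and $\beta':=\beta-c\alpha_j$. By Proposition \ref{step} and the Shuffle Lemma, $V'\neq0$ and
$$\beta_i=\eps_i(V)\leq\eps_i(V')+c\delta_{ij}\leq\beta'_i+c\delta_{ij}=\beta_i .$$
The same holds for $\eps_i^*$. So $V'$ satisfies (2), and $(N',M')$ is a $\beta'$-cube by induction. Put $m:=\beta'_j$, so that $\beta_j=m+c$. We check the two conditions of Lemma \ref{lift}.

Since $\eps_j^*(V)=m+c$, the module $\res_{m+c}V$ contains $L(j^{m+c})$. This gives a nonzero homomorphism from $N\circ L(j^{m+c})$ to a restriction of $M$. Its image has $\wf_j^{m+c}N$ as a quotient, so
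$$\eps_j^*(\wf_j^{m+c}N)\leq\eps_j^*(M)=b+c.$$
Thus at least $m$ of the $m+c$ operators $\wf_j$ applied to $[N',b]$ act on the first entry. By Lemma \ref{crystal} 1), at most $\max\{0,\varphi_j(N')-b\}$ of them do so. This proves (a).

Since $\eps_j(V)=m+c$, the module $\Delta_{j^{m+c}}V$ has a simple submodule $S\boxtimes L(j^{m+c})$, and the letter $j$ does not occur in $S$. This gives a nonzero homomorphism
$$(N\circ S)\boxtimes L(j^{m+c})\longrightarrow\Delta_{j^{m+c}}M .$$
Its image contains the simple socle of the target. So $\we_j^{m+c}M$ is a composition factor of $N\circ S$, and $\eps_j^*(\we_j^{m+c}M)\leq b$ by the Shuffle Lemma. By Lemma \ref{crystal} 1), repeated application of $\we_j$ to $[M',b+c]$ never takes the second entry below $\min\{b+c,\varphi_j(M')\}$. This proves (b), and (3) follows from Lemma \ref{lift}.
\end{proof}

\begin{thm}\label{sharp} For every $\beta$ and every ordering $i_1,\dots,i_r$ of its support, there are simple modules $N,M$ with $V(N,M)\cong L(i_1^{\beta_{i_1}})\circ\cdots\circ L(i_r^{\beta_{i_r}})$.
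\end{thm}

\begin{proof} By induction on $r$ we construct such a pair using only the letters $i_1,\dots,i_r$. For $r=0$ take $(\mathbf1,\mathbf1)$. Let $(N',M')$ be the pair for $i_1,\dots,i_{r-1}$; it is a cube by Theorem \ref{equality}. Put $j:=i_r$, $c:=\beta_j$ and $b:=\varphi_j(M')\geq0$. Lemma \ref{lift} applies with $m=0$, so $N:=[N',b]$ and $M:=[M',b+c]$ form a $\beta$-cube. Hence $\dim V(N,M)=k!$, and the embedding of Proposition \ref{step} is an isomorphism.
\end{proof}

For example, let $a_{ij}=-1$, $N=L(i)$ and $M=(\wf_i^*)^2L(j)$. Then $V(N,M)\cong L(j)\circ L(i)$, which is not semisimple. Thus multiplicity two occurs for joined residues as well.

\begin{cor}\label{unjoined} Suppose that no two letters in the support of $\beta$ are joined, and that $\cont M-\cont N=\beta$. Then $\dim V(N,M)=k!$ if $M\cong\prod_i\wf_i^{\beta_i}N$, and $V(N,M)=0$ otherwise.
\end{cor}

\begin{proof} The operators involved commute, so $(N,M)$ is a cube if and only if $M\cong\prod_i\wf_i^{\beta_i}N$. In particular, Theorem \ref{equality} shows that the simple module $K:=\prod_i\wf_i^{\beta_i}\mathbf1$, being equal to $V(\mathbf1,K)$, is a principal series module. By Lemma \ref{rankone} 1), all principal series modules of content $\beta$ are isomorphic, so all are simple. Theorem \ref{embed} now gives $\dim V(N,M)\in\{0,k!\}$, and Theorem \ref{equality} applies.
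\end{proof}

\section{Some real simple modules and the branching rule for distinct residues}

In this section we are in the Hecke case. Each component of the Dynkin diagram is then a path or a cycle, where the diagram $A_1^{(1)}$ counts as a cycle of length two.

A simple module $A$ is \emph{real} if $A\circ A$ is simple. We recall the following from \cite[\S\S1, 3]{KKKO}. Let $A_z=F[z]\otimes A$, with $x_r$ acting as $x_r+z$. There are $F[z]$-linear module homomorphisms $\mathcal R_X:X\circ A_z\to A_z\circ X$, natural in $X$, such that $\mathcal R_{X\circ Y}=(\mathcal R_X\circ Y)(X\circ\mathcal R_Y)$. For $X\neq0$, let $z^{s_X}$ be the highest power of $z$ dividing $\mathcal R_X$, and put
$$\br_X:=(z^{-s_X}\mathcal R_X)|_{z=0}:X\circ A\to A\circ X .$$
If $X$ and $A$ have no letter in common, then $\br_X(x\otimes a)=\psi_w(a\otimes x)$, where $w$ interchanges the two blocks of strands.

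\begin{lem}[{\cite[\S3]{KKKO}}]\label{real} Let $A$ be real and $N$ simple.

1) $\br_A$ is a nonzero scalar. The module $N\circ A$ has a simple head, and its radical is $\ker\br_N$.

2) If $A'$ is real and $A\circ A'\cong A'\circ A$, then $A\circ A'$ is a real simple module.

3) If $f:X\to Y\circ N$ and $g:N\circ Z\to W$ are nonzero, then so is $(Y\circ g)(f\circ Z)$.
\end{lem}

Part 3) is \cite[Lemma 3.1]{KKKO}, applied to the image of $f$ and the kernel of $g$.

\begin{lem}\label{factor} Let $A$ be real, let $B\neq0$ be any module, and let $f:N\circ A\circ B\to M$ be a homomorphism with $g:=f\,(N\circ\br_B)\neq0$. Then $f$ factors through $\head(N\circ A)\circ B$.
\end{lem}

\begin{proof} Put $s:=s_N+s_A+s_B$. By Lemma \ref{real} 1), the value of $z^{-s}\mathcal R_{N\circ A\circ B}$ at $z=0$ is a nonzero multiple of
$$\rho:=\br_N\circ\br_B:(N\circ A)\circ(B\circ A)\to(A\circ N)\circ(A\circ B).$$
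Since $f$ is surjective, naturality shows that $z^s$ divides $\mathcal R_M$. So there is a map $\bar\rho:M\circ A\to A\circ M$ with
$$\bar\rho\,(f\circ A)=(A\circ f)\,\rho=(A\circ g)(\br_N\circ B\circ A).$$
By Lemma \ref{real} 3), $\bar\rho\neq0$. Let $K:=\ker\br_N$. As $\rho$ kills $K\circ B\circ A$, the map $\bar\rho$ kills $f(K\circ B)\circ A$. Hence $f(K\circ B)\neq M$, and so $f(K\circ B)=0$.
\end{proof}

Let $\bp$ be a word with distinct letters. By the defining relations of $R_k$, the module $P(\bp)$ has a basis $y_{\bi}=\psi_w\otimes1$ indexed by the rearrangements $\bi=w\bp$. Each $x_r$ acts as zero, and
\begin{equation}\label{action}
\psi_ry_{\bi}=\begin{cases}0&\text{if $i_r,i_{r+1}$ are joined and $i_{r+1}$ precedes $i_r$ in $\bp$,}\\ y_{(r,r+1)\bi}&\text{otherwise.}\end{cases}
\end{equation}
Write $\bi\sim\bp$ if any two joined letters occur in the same order in $\bi$ and $\bp$. Equivalently, the two words differ by interchanges of neighbouring letters which are not joined. In that case $P(\bi)\cong P(\bp)$. By (\ref{action}), $P(\bp)$ has a simple head $L(\bp)$, whose words are the $\bi\sim\bp$, each occurring once. These are among the homogeneous modules of Kleshchev and Ram \cite{KR}.

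\begin{dfn} A \emph{ribbon word} is a nonempty word with distinct letters such that the full subdiagram on these letters is a path.
\end{dfn}

Let $\bu$ be a ribbon word of length at least two, and let $i$ be an end of its path. Deleting $i$ gives a ribbon word $\bu_0$, and either $\bu\sim\bu_0i$ or $\bu\sim i\bu_0$. The next result computes the head of $N\circ L(\bu)$ inside the crystal. For $p$-adic groups, Lapid and M\'inguez \cite{LM} compute such heads in terms of multisegments.

\begin{prop}\label{ribbon} For each ribbon word $\bu$ the module $L(\bu)$ is real, so that $\wf_{\bu}N:=\head(N\circ L(\bu))$ is simple. With the above notation, the following hold.

1) If $\bu\sim\bu_0i$, then $\wf_{\bu}N\cong\wf_i^{\,\eps+1}\wf_{\bu_0}\we_i^{\,\eps}N$ and $\eps_i(\wf_{\bu}N)=\eps+1$, where $\eps=\eps_i(N)$.

2) If $\bu\sim i\bu_0$, put $Z:=\wf_{\bu_0}\wf_i^{\,t+1}N$. Then $\wf_{\bu}N\cong\we_i^{\,t}Z$ whenever $\eps_i(Z)=\eps_i(N)+t$, and this condition holds for all large $t$.
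\end{prop}

\begin{proof} We use induction on the length of $\bu$; the modules $L(i)$ are real. Put $U:=L(\bu)$ and $U_0:=L(\bu_0)$. In both cases $\eps_i(U)+\eps_i^*(U)=1=\langle h_i,\cont U\rangle$. So $U\circ L(i)\cong L(i)\circ U$ by Lemma \ref{rankone} 3).

1) Put $N_0:=\we_i^{\,\eps}N$. Any simple quotient $Y$ of $N\circ U$ is a quotient of $N_0\circ L(i^\eps)\circ U\cong N_0\circ U\circ L(i^\eps)$, and hence of $N_0\circ U_0\circ L(i^{\eps+1})$. No word of $N_0\circ U_0$ ends in $i$, so $\eps_i(Y)\leq\eps+1$. There is also a nonzero map
$$(N_0\circ U_0)\boxtimes L(i^{\eps+1})\to\Delta_{i^{\eps+1}}Y .$$
Therefore $\eps_i(Y)=\eps+1$, the target is simple, and $\we_i^{\,\eps+1}Y\cong\wf_{\bu_0}N_0$. This determines $Y$.

To see that $U$ is real, take $N=U$, so that $\eps=1$ and $N_0=U_0$. Then $\Delta_{i^2}Y\cong(U_0\circ U_0)\boxtimes L(i^2)$. By the Shuffle Lemma this has the same dimension as $\Delta_{i^2}(U\circ U)$. So $Y$ occurs exactly once in $U\circ U$, and it is the head. Since $U\circ U$ is self-dual, $Y$ is also the socle. Hence $U\circ U$ is simple.

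2) By 1) and the reversal of words in Lemma \ref{basic} 4), $U$ is real. Put $X:=\wf_i^{\,t}N$. The module $Z$ is a quotient of $X\circ L(i)\circ U_0$, and the composition factors of $L(i)\circ U_0$ are $U$ and $L(\bu_0i)$. So $Z$ is $\wf_{\bu}X$ or $\wf_{\bu_0i}X$. If $\eps_i(Z)=\eps_i(X)$, then 1) excludes the second possibility. In that case $Z$ and $\wf_i^{\,t}\wf_{\bu}N$ are both quotients of $N\circ L(i^t)\circ U\cong N\circ U\circ L(i^t)$. This module has a simple head by Lemma \ref{real}, so $Z\cong\wf_i^{\,t}\wf_{\bu}N$.

Now use Lemma \ref{crystal} 1) with $j=i$. For large $t$ we have $\wf_iX=[X',b]$, where $X'$ is independent of $t$ and $b$ tends to infinity. Since $U_0\subseteq V(\wf_iX,Z)$ and $i$ does not occur in $\bu_0$, Proposition \ref{step} gives $Z=[\wf_{\bu_0}X',b]$. As $\langle h_i,\cont U_0\rangle=-1$, for large $b$ we obtain
$$\eps_i(Z)=b+\langle h_i,\cont X'\rangle-1=\eps_i(\wf_iX)-1=\eps_i(N)+t.$$
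This completes the proof.
\end{proof}

\begin{thm}\label{rule} Let $\bi=(i_1,\dots,i_k)$ have distinct letters. Then $\soc(e_{i_1}\cdots e_{i_k}M)$ is multiplicity free. Suppose in addition that the letters of $\bi$ contain no cycle of the Dynkin diagram. Then $N$ occurs in this socle if and only if there are ribbon words $\bu_1,\dots,\bu_s$ such that
$$\bi\sim\bu_1\bu_2\cdots\bu_s\qquad\text{and}\qquad M\cong\wf_{\bu_s}\cdots\wf_{\bu_2}\wf_{\bu_1}N .$$
\end{thm}

\begin{proof} The first assertion follows from Theorem \ref{embed}. Put $V:=V(N,M)$. If such ribbon words exist, then $M$ is a quotient of $N\circ P(\bu_1\cdots\bu_s)\cong N\circ P(\bi)$, and so $V_{\bi}\neq0$.

We prove the converse by induction on $k$, the case $k=0$ being trivial. Suppose $V_{\bi}\neq0$. By Theorem \ref{embed} we may regard $V$ as a submodule of some $P(\bp)$, and then $y_{\bi}\in V$. The letters of $\bi$ span a forest. Orient each edge from the letter which is earlier in $\bi$ to the later one. Call the edge \emph{free} if its ends occur in the same order in $\bp$.

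Contracting the edges which are not free gives an oriented forest, and this has a source. So there is a nonempty connected set $C$ of letters with the following properties: no edge inside $C$ is free, and every edge with exactly one end in $C$ is free and points away from $C$. Let $\bu$ be the subword of $\bi$ on $C$, and let $\bw$ be the complementary subword. Then $\bu$ is a ribbon word and $\bi\sim\bu\bw$, so $y_{\bu\bw}\in V$.

No edge inside $C$ is free, so by (\ref{action}) the vector $y_{\bu\bw}$ generates a copy of $L(\bu)$ over $R_{|C|}$. Hence there is a homomorphism
$$h:L(\bu)\circ P(\bw)\to V$$
sending the standard generator to $y_{\bu\bw}$. Take $A=L(\bu)$ and $B=P(\bw)$. The map $h\,\br_B$ sends the standard generator of $B\circ A$ to $\psi_wy_{\bu\bw}$, where $w$ interchanges the two blocks. Every edge between the blocks is free and is crossed once, so this vector is $y_{\bw\bu}\neq0$.

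By (\ref{adj}) and Lemma \ref{factor}, $M$ is a quotient of $(\wf_{\bu}N)\circ P(\bw)$. Thus $V(\wf_{\bu}N,M)_{\bw}\neq0$, and the induction hypothesis applies.
\end{proof}

\begin{cor}\label{twothree} Suppose that $a_{ij}=-1$.

1) $N$ occurs in $\soc(e_je_iM)$ if and only if $M\cong\wf_i\wf_jN$ or $M\cong\wf_i^{\,\eps+1}\wf_j\we_i^{\,\eps}N$, where $\eps=\eps_i(N)$. It then occurs once.

2) Let $\cont M-\cont N=2\alpha_i+\alpha_j$. Then $V(N,M)\neq0$ if and only if $M\cong\wf_i\wf_{(i,j)}N$ or $M\cong\wf_i\wf_{(j,i)}N$. In that case $\dim V(N,M)$ is $6$ if $(N,M)$ is a cube, and $3$ otherwise.
\end{cor}

\begin{proof} Part 1) follows from Theorem \ref{rule} and Proposition \ref{ribbon} 1). For 2), Lemmas \ref{rankone} 3) and \ref{real} 2) show that $L(i,j)\circ L(i)$ and $L(j,i)\circ L(i)$ are real simple modules of dimension $3$. By comparing characters, they are the two composition factors of any principal series module of this content. So $V(N,M)\neq0$ if and only if it contains one of them, and its dimension is then $3$ or $6$. Now use (\ref{adj}), Lemma \ref{real} 1) and Theorem \ref{equality}.
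\end{proof}

Together, Corollary \ref{unjoined}, Theorem \ref{rule} and Corollary \ref{twothree} determine $\soc\res^{\HH_n}_{\HH_{n-k}}M$, with its multiplicities, whenever $k\leq3$ and $k<e$.

\section{The crystal $\widehat B(\infty)$ and the cyclotomic Hecke algebras}

In this section $q$ has finite order $e\geq2$, and $I=\Z/e\Z$, where $i$ stands for $q^i$.

If $M$ and $N$ are modules over cyclotomic quotients $\HH_n^\Lambda$ and $\HH_{n-k}^\Lambda$, then Frobenius reciprocity gives
\begin{equation}\label{cyclotomic}
V(N,M)\cong\Hom_{\HH_n^\Lambda}\bigl(\ind_{\HH_{n-k}^\Lambda}^{\HH_n^\Lambda}N,M\bigr).
\end{equation}
So Theorems \ref{embed}, \ref{equality} and \ref{rule} also describe heads of induced modules at any level. This includes the Iwahori--Hecke algebras of types $A$ and $B$.

Suppose that $e=d\ell$ with $\ell\geq2$. Let $\tau$ be the automorphism $T_r\mapsto T_r$, $X_r\mapsto q^\ell X_r$, and let $\widehat B(\infty)$ be the set of simple modules fixed by $\tau$. For $i\in\Z/\ell\Z$, no two of the $d$ elements of $I$ lying over $i$ are joined. Let $\we_{\widehat i}$ and $\wf_{\widehat i}$ be the products of the corresponding commuting Kashiwara operators. They commute with twisting by $\tau$. For $d=2$ this is the crystal of Lin and Hu, by \cite[Proposition 5.2]{LH}, and part 2) below is their multiplicity two statement.

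\begin{thm}\label{folded} Let $M,N\in\widehat B(\infty)$ have ranks $n$ and $n-k$.

1) $V(N,M)=0$ unless $k=dm$ for some $m$. In that case $\dim V(N,M)\leq(dm)!$, with equality if and only if there are $i_1,\dots,i_m\in\Z/\ell\Z$ such that $M\cong\wf_{\widehat i_{w(1)}}\cdots\wf_{\widehat i_{w(m)}}N$ for all $w\in\Sym_m$.

2) For $n\geq d$, the sum of the simple submodules of $\res^{\HH_n}_{\HH_{n-d}}M$ lying in $\widehat B(\infty)$ is isomorphic to $\bigoplus_{i\in\Z/\ell\Z}(\we_{\widehat i}M)^{\oplus d!}$.
\end{thm}

\begin{proof} The element $\beta:=\cont M-\cont N$ is invariant under $i\mapsto i+\ell$. This gives $d\mid k$, and with Corollary \ref{unjoined} it gives 2). If $\dim V(N,M)=k!$, then $(N,M)$ is a cube, so the condition in 1) holds.

Conversely, assume that condition and let $l\in I$. Apply first all the operators whose index lies under $l$, and commute their factors. This gives a path from $N$ to $M$ beginning with $l^{\beta_l}$. In the same way there is a path ending with $l^{\beta_l}$. By (\ref{path}), condition (2) of Theorem \ref{equality} holds.
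\end{proof}

We now return to arbitrary $e\geq2$ and show that cycles cannot be allowed in Theorem \ref{rule}. We use the quotient $X_1=1$, which is the Hecke algebra of $\Sym_n$. Let $S^\lam\subseteq M^\lam$ be the Specht and permutation modules of Dipper and James \cite{DJ}. We need the following facts, for which see also \cite{Ma}, where the dual Specht modules are used. The words of $S^\lam$ are the residue sequences of the standard $\lam$-tableaux. If $\lam$ is $e$-regular, then $S^\lam$ has a simple head $D^\lam$, and $[S^\lam:D^\lam]=1$. The module $M^\lam$ is self-dual. For $\lam=(n-e,e)$, it has a filtration with factors $S^{(n-s,s)}$, $0\leq s\leq e$, with $S^\lam$ at the bottom.

\begin{thm}\label{cycle} Let $m\geq2$, $n=me+e-1$ and $\lam=(n-e,e)$. Then the trivial module $D^{(n-e)}$ embeds in $e_{-1}e_0\cdots e_{e-2}D^\lam$ if and only if $m\neq0$ in $F$.
\end{thm}

\begin{proof} Put $V:=V(D^{(n-e)},D^\lam)$. Take a standard $\lam$-tableau whose residue sequence begins with $0,1,\dots,me-2$. If none of its first $me-1$ entries is in the second row, its last $e$ entries fill that row. Otherwise, the first entry $s$ of the second row is a multiple of $e$, and $s\leq(m-1)e$. The next node of the first row then has residue $-1$. So the entries $s+1,\dots,s+e-1$ complete the second row, and the last $e$ entries lie in the first row.

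In both cases the last $e$ residues are $-1,0,\dots,e-2$. So this is the only possible word of $V$, and $\dim V\leq1$ by Theorem \ref{embed}. On $V$ we have $X_{r+1}=qX_r$, hence $T_r^2=q^2$, and the quadratic relation gives $T_r=q$. Therefore $V\cong\Hom(M^\lam,D^\lam)$.

Since $n\equiv-1\pmod e$, the partition $(n-s,s)$ with $0\leq s\leq e$ has the same residue content as $\lam$ exactly when $s\in\{0,e\}$. So the block component $Y$ of $M^\lam$ containing $S^\lam$ is self-dual and lies in an exact sequence
$$0\to S^\lam\to Y\xrightarrow{\ \pi\ }D^{(n)}\to0 .$$
We may take $\pi(T_w\otimes1)=q^{l(w)}$, where $l$ is the length function. Let $y:=\sum_wT_w\otimes1$, summed over the minimal coset representatives for $\Sym_n/\Sym_\lam$. This vector spans a trivial submodule of $Y$. By the $q$-Lucas theorem,
$$\pi(y)=\binom{n}{e}_{\!q}=m .$$

If $m\neq0$ in $F$, then $Y=Fy\oplus S^\lam$, so $V\neq0$. Suppose that $m=0$ in $F$ and that there is a nonzero map $f:Y\to D^\lam$. By duality $Y$ has a submodule $D\cong D^\lam$. Since $[Y:D^\lam]=1$, we get $Y=D\oplus\ker f$. The projection of $S^\lam$ to $\ker f$ is zero, because $S^\lam$ has simple head $D^\lam$. Thus $S^\lam=D$. But $y\in\ker\pi=S^\lam$ and $D^\lam$ is not trivial, a contradiction.
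\end{proof}

By \cite{Br}, the vertex of the crystal represented by $D^\mu$ depends only on $\mu$ and $e$. Take $m$ to be a prime not dividing $e$, and compare a field of characteristic $m$ with $\mathbb C$. Theorem \ref{cycle} then shows that no rule stated in terms of the crystal alone can describe the socle of the $e$-step restriction. In particular the complete two-step rule cannot extend to $q=-1$, although Theorem \ref{equality} still identifies the simple submodules of multiplicity two there. Finding a rule for a full cycle which takes the characteristic into account is left open.

\end{document}
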